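# Exact nonreciprocal transition with near-unit probability between two levels of equal parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transition between two atomic levels of equal parity can be strictly one-way and almost certain, using only constant dipole-allowed drives and the decay of one auxiliary level. In a six-level configuration, the backward probability vanishes at all times and the forward probability exceeds 0.96. No adiabatic elimination is involved, and no configuration with fewer levels is strictly one-way. An extension to $N$ levels keeps the backward probability at zero and has a forward error asymptotic to $(3/4)^N/(6\sqrt2)$. Conversely, no constant passive $N$-level Hamiltonian can bring both the forward error and the peak backward probability below $2^{-30N}$. The number of levels needed for error $\epsilon$ is therefore of order $\log(1/\epsilon)$. The isolation removes a spontaneous emission line over its entire profile.

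## I. Introduction

A driven atom with time-reversal symmetry has equal probabilities for a transition and its reverse. Phase-locked fields around a closed loop of levels break this symmetry through a synthetic magnetic flux [1]. Combined with dissipation, such a flux can suppress one direction of transfer, a mechanism developed for photonic isolators [2,3]. Xu *et al.* applied it to a cyclic three-level atom and called the effect nonreciprocal transition [4].

The parity selection rule forbids three-level dipole loops in natural atoms. Xu, Shi, and Chen [5] therefore connected two levels $|a\rangle$ and $|b\rangle$ through two rapidly decaying levels of the opposite parity. Their scheme has two limitations. The backward coupling cancels only after adiabatic elimination, and much of the population is lost in the forward direction. Their formula for the peak forward probability gives $32/(25e^2)\approx0.17$ for the parameters they use, and it cannot exceed $4/e^2\approx0.54$.

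Better performance is known in other settings. Lossless one-way scattering can be reached at a resonance frequency if a direct coupling is available [6]. Nonreciprocal state transfer can also be driven by time-dependent parameters [7] or by engineered quantum jumps [8]. In cascaded systems [9], a one-way channel is supplied from the outset, and transfer is efficient when the emitted wave packet is time symmetric [10]. Tian, Zhang, and Chen obtained near-unit transfer without dynamic control by shaping the packet with static resonator chains [11]. More recent passive proposals use engineered dispersion [12] or giant atoms [13]. These passive schemes rely on a waveguide, which the internal levels of an atom do not provide.

Here we remove both limitations within the model of Ref. [5]. We find four auxiliary levels that obey the parity rule and reproduce a cascaded link exactly, at finite Rabi frequencies. We combine this link with the chain idea of Ref. [11] and with Thomson's linear-phase filter [14], and prove that the error falls exponentially with the number of levels. We also prove that six levels are necessary for exact isolation and that the error cannot fall faster than exponentially. To our knowledge, the exact link, the convergence law, and both lower bounds are new.

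Section II defines the model and the level scheme. Section III derives the transition probabilities, and Sec. IV bounds the number of levels. Section V treats the emission spectrum, and Sec. VI discusses implementation and concludes.

## II. Hamiltonian and dynamical equations

Consider $N$ upper levels, each of which may decay to its own lower level outside this set. Each field has constant amplitude and addresses one transition, and the field frequencies close around every loop. As in Ref. [5], we use the rotating-wave and Weisskopf–Wigner approximations and neglect decay between upper levels. The amplitudes then obey $i\dot\Psi=H\Psi$, with

$$
H=\sum_j E_j|j\rangle\langle j|+\sum_{j\ne l}\Omega_{jl}|j\rangle\langle l|,\qquad E_j=\Delta_j-\frac{i\gamma_j}{2}. \tag{1}
$$

Here $\gamma_j\ge0$ and $\Omega_{lj}=\Omega_{jl}^*$. The parity rule requires $\Omega_{jl}=0$ for levels of equal parity.

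The evolution matrix $U(t)=e^{-iHt}$ satisfies $\|U(t)\|\le1$ for $t\ge0$. For two even levels $|a\rangle$ and $|b\rangle$, define

$$
T_{ba}(t)=|\langle b|U(t)|a\rangle|^2,\qquad T_{ab}(t)=|\langle a|U(t)|b\rangle|^2. \tag{2}
$$

These probabilities involve no postselection. We call the nonreciprocal transition *exact* if $T_{ab}$ vanishes identically and $T_{ba}$ does not.

Our scheme has $N=2m$ levels, with $m\ge3$. It consists of two ladders $|a_k\rangle$ and $|b_k\rangle$ ($1\le k\le m-2$) and four core levels $|c_+\rangle,|c_0\rangle,|c_-\rangle,|d\rangle$. The ladders start at $|a_1\rangle=|a\rangle$ and $|b_1\rangle=|b\rangle$. For now only $|d\rangle$ decays, at rate $2\kappa$. For positive $g_1,\dots,g_{m-1}$, with $g\equiv g_{m-1}$, we take

$$
H=g\big(|c_+\rangle\langle c_+|-|c_-\rangle\langle c_-|\big)-i\kappa|d\rangle\langle d|+V+V^\dagger, \tag{3}
$$

$$
\begin{aligned}
V={}&\sum_{k=1}^{m-3}g_k\big(|a_{k+1}\rangle\langle a_k|+|b_{k+1}\rangle\langle b_k|\big)\\
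&+\sum_{j=+,0,-}|c_j\rangle\big(g_{m-2}\alpha_j\langle a_{m-2}|+g_{m-2}\beta_j\langle b_{m-2}|+w_j\langle d|\big).
\end{aligned} \tag{4}
$$

In the order $j=+,0,-$, the coefficients are

$$
\alpha=\frac12\begin{pmatrix}1\\ \sqrt2\\ 1\end{pmatrix},\qquad
\beta=\frac12\begin{pmatrix}-1\\ \sqrt2\\ -1\end{pmatrix},\qquad
w=\begin{pmatrix}i\kappa/\sqrt8\\ g\\ -i\kappa/\sqrt8\end{pmatrix}. \tag{5}
$$

Assign parity $(-1)^{k-1}$ to $|a_k\rangle$ and $|b_k\rangle$, parity $(-1)^m$ to the $|c_j\rangle$, and parity $(-1)^{m-1}$ to $|d\rangle$. All $N+3$ fields then connect opposite parities. The imaginary entries of $w$ supply synthetic fluxes $\pm\pi/2$.

To solve the dynamics, put $|c_{S,A}\rangle=(|c_+\rangle\pm|c_-\rangle)/\sqrt2$ and introduce the orthonormal superpositions

$$
|a_{m-1}\rangle,\ |b_{m-1}\rangle=\frac{|c_0\rangle\pm|c_S\rangle}{\sqrt2},\qquad
|a_m\rangle,\ |b_m\rangle=\frac{|d\rangle\pm|c_A\rangle}{\sqrt2}, \tag{6}
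$$

where the upper signs belong to $a$. The vectors $\alpha$ and $\beta$ are precisely $|a_{m-1}\rangle$ and $|b_{m-1}\rangle$. The terms of $H$ proportional to $g$ become

$$
g\big(|c_0\rangle\langle d|+|c_S\rangle\langle c_A|\big)+\mathrm{H.c.}
=g\big(|a_{m-1}\rangle\langle a_m|+|b_{m-1}\rangle\langle b_m|\big)+\mathrm{H.c.}
$$

The terms proportional to $\kappa$ become

$$
\frac{i\kappa}{2}\big(|c_A\rangle\langle d|-|d\rangle\langle c_A|\big)-i\kappa|d\rangle\langle d|
=-\frac{i\kappa}{2}\big(|a_m\rangle\langle a_m|+|b_m\rangle\langle b_m|\big)-i\kappa|b_m\rangle\langle a_m|.
$$

No term $|a_m\rangle\langle b_m|$ appears. The amplitude vectors $A=(A_1,\dots,A_m)^{\mathsf T}$ and $B=(B_1,\dots,B_m)^{\mathsf T}$ on the two extended ladders therefore obey

$$
i\dot A=hA,\qquad i\dot B=hB-i\kappa A_m|m\rangle, \tag{7}
$$

$$
h=\sum_{k=1}^{m-1}g_k\big(|k\rangle\langle k+1|+\mathrm{H.c.}\big)-\frac{i\kappa}{2}|m\rangle\langle m|. \tag{8}
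$$

These are the equations of two cascaded chains. They follow from Eq. (3) by a unitary change of basis, with no separation of time scales.

## III. Transition probabilities

If the atom starts in $|b\rangle$, then $A(0)=0$, and Eq. (7) gives

$$
T_{ab}(t)=0\qquad\text{for all }t\ge0. \tag{9}
$$

Replacing $w$ by $w^*$ transposes $H$ and reverses the allowed direction.

For the forward transition, let $q(s)=\det(s+ih)$. Since $h$ is tridiagonal, the $(1,m)$ and $(m,1)$ elements of $(s+ih)^{-1}$ both equal $(-i)^{m-1}\prod_kg_k/q(s)$. The Laplace transform of $U_{ba}(t)=\langle b|U(t)|a\rangle$ is thus

$$
\overline U_{ba}(s)=\frac{(-1)^mK}{q(s)^2},\qquad K=\kappa\prod_{k=1}^{m-1}g_k^2. \tag{10}
$$

Expanding the determinant gives

$$
q=P_m+\frac\kappa2P_{m-1},\qquad P_{k+1}=sP_k+g_k^2P_{k-1},\qquad P_0=1,\quad P_1=s. \tag{11}
$$

Conversely, every real monic polynomial with all zeros in $\mathrm{Re}\,s<0$ has the form (11) with $\kappa>0$ and all $g_k^2>0$. This is the continued-fraction form of the Routh–Hurwitz theorem [15]. The parameters follow from the Euclidean algorithm applied to the even and odd parts of $q$. We may therefore design the atom by choosing $q$.

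For such a $q$, the population of the first chain decays completely, so $\kappa\int_0^\infty|A_m|^2dt=1$. Parseval's identity then gives

$$
K^{-1}=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{d\omega}{|q(i\omega)|^2}. \tag{12}
$$

*Six levels.* For $m=3$, Eq. (11) reads $q=s^3+\frac\kappa2s^2+(g_1^2+g_2^2)s+\frac\kappa2g_1^2$. With an arbitrary rate $\lambda>0$, choose

$$
\kappa=6\lambda,\qquad g_1=\sqrt{5/3}\,\lambda,\qquad g_2=4\lambda/\sqrt3. \tag{13}
$$

Then $q=(s+\lambda)[(s+\lambda)^2+4\lambda^2]$ and $K=160\lambda^5/3$. The inverse transform of $1/q$ is $e^{-\lambda t}(1-\cos2\lambda t)/(4\lambda^2)$. Convolving it with itself yields

$$
U_{ba}(t)=-\frac{10}{3}e^{-\lambda t}\left[\lambda t+\frac{\lambda t}{2}\cos2\lambda t-\frac34\sin2\lambda t\right]. \tag{14}
$$

At $t_0=3\pi/(4\lambda)$,

$$
T_{ba}(t_0)=\frac{25}{4}(\pi+1)^2e^{-3\pi/2}\approx0.963. \tag{15}
$$

For comparison, the peak in Ref. [5] is $|2J/(e\gamma_{\rm eff})|^2$, where $J$ is the surviving effective coupling. The effective two-level system has no gain, which forces $|J|\le\gamma_{\rm eff}$ and gives the ceiling $4/e^2$.

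*Many levels.* Set $\lambda=1$ and take the reverse Bessel polynomial of Thomson's filter,

$$
q(s)=\sum_{k=0}^m\frac{(m+k)!}{2^kk!\,(m-k)!}\,s^{m-k}. \tag{16}
$$

Its zeros lie in $\mathrm{Re}\,s<0$ [16], so it can be realized. Comparing the coefficients of $s^{m-1}$ and $s^{m-2}$ with Eq. (11) gives $\kappa=m(m+1)$ and $\sum_kg_k^2\le\kappa^2/8$. No coupling therefore exceeds the scale of the decay rate.

With $\nu=m+\frac12$, we use the standard identities [17]

$$
e^{-i\omega}q(i\omega)=-\sqrt{\frac\pi2}\,\omega^\nu\,[Y_\nu(\omega)+iJ_\nu(\omega)]\qquad(\omega>0), \tag{17}
$$

$$
|q(i\omega)|^2=\sum_{k=0}^m\frac{(2k)!\,(m+k)!}{4^k(k!)^2(m-k)!}\,\omega^{2m-2k}. \tag{18}
$$

Write $e^{-i\omega}q(i\omega)=|q(i\omega)|e^{-i\theta(\omega)}$, with $\theta$ continuous and odd. Inverting Eq. (10) at $t_0=2$ and using Eq. (12), we obtain

$$
T_{ba}(t_0)=\left(1-\frac{2I_1}{I_0}\right)^2,\qquad
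I_0=\int_0^\infty\frac{q(0)^2}{|q(i\omega)|^2}\,d\omega,\qquad
I_1=\int_0^\infty\frac{q(0)^2\sin^2\theta}{|q(i\omega)|^2}\,d\omega. \tag{19}
$$

We now evaluate both integrals as $m\to\infty$. The symbol $\sim$ means that the ratio tends to one.

For $I_0$, write $|q(i\omega)|^2/q(0)^2=\sum_kp_k\omega^{2k}$. Equation (18) gives $p_0=1$ and

$$
\frac{p_{k+1}}{p_k}=\frac{2(m-k)}{(2m-2k-1)(2m-k)(k+1)}\qquad(0\le k<m).
$$

Hence $(2m)^kp_k\to1/k!$ and $(2m)^kp_k\le4^k/k!$. At $\omega=\sqrt{2m}\,x$, the sum therefore tends to $e^{x^2}$. It is also at least $1+x^2$, so dominated convergence gives

$$
I_0\sim\sqrt{\pi m/2}. \tag{20}
$$

For $I_1$, put $\omega=\nu\,\mathrm{sech}\,\sigma$ and $\tau=\tanh\sigma$. The Debye formulas [17],

$$
J_\nu\sim\frac{e^{-\nu(\sigma-\tau)}}{\sqrt{2\pi\nu\tau}},\qquad
Y_\nu\sim-\frac{e^{\nu(\sigma-\tau)}}{\sqrt{\pi\nu\tau/2}},
$$

hold uniformly on compact intervals of $\sigma>0$. Stirling's formula gives $q(0)^2=[(2m-1)!!]^2\sim(2\nu/e)^{2\nu}/\nu$. Since $\sin^2\theta=J_\nu^2/(J_\nu^2+Y_\nu^2)$, the integrand is

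$$
\frac{q(0)^2\sin^2\theta}{|q(i\omega)|^2}\sim\frac\tau4e^{2\nu f(\sigma)},\qquad
f=\ln(2\cosh\sigma)-1-3(\sigma-\tau). \tag{21}
$$

We have $f'=\tau-3\tau^2$, so $f$ has a unique maximum at $\tau=1/3$. At that point $f=\ln(3/4)$, $f''=-8/9$, and $|d\omega/d\sigma|=\sqrt8\,\nu/9$. By Laplace's method, any fixed compact window of $\sigma$ around the maximum contributes

$$
[1+o(1)]\,\frac1{12}\,\frac{\sqrt8\,\nu}{9}\sqrt{\frac{9\pi}{8\nu}}\left(\frac34\right)^{2\nu}
\sim\frac{\sqrt{\pi\nu}}{36}\left(\frac34\right)^{2\nu}. \tag{22}
$$

It remains to bound the frequencies outside the window, including $\omega\ge\nu$. The Wronskian $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi\omega)$ gives $\theta'=\omega^{2m}/|q(i\omega)|^2$, which is increasing by Eq. (18). Thus $0\le\theta\le\omega\theta'$, and

$$
\frac{q(0)^2\sin^2\theta}{|q(i\omega)|^2}\,d\omega\le F(\omega)\,d\ln\omega,\qquad
F=\frac{q(0)^2\omega^{4m+3}}{|q(i\omega)|^6}.
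$$

The coefficients in Eq. (18) are positive, so $\ln F$ is concave in $\ln\omega$. On the window, the Debye formulas give $\ln F=2\nu f+O(\ln\nu)$. At both edges, $\ln F$ therefore lies below its value at $\tau=1/3$ by at least a fixed positive multiple of $\nu$. By concavity it keeps falling beyond the edges, with a slope of magnitude at least proportional to $\nu$. The outside contribution is thus exponentially smaller than Eq. (22).

Combining Eqs. (19), (20), and (22), with $2\nu=N+1$, we find

$$
1-T_{ba}(t_0)\sim\frac1{6\sqrt2}\left(\frac34\right)^N,\qquad t_0=\frac{N(N+2)}{2\kappa}. \tag{23}
$$

This is a large-$N$ law. For finite $N$, the exact value is given by Eq. (19).

*Finite lifetimes.* Arbitrary detunings and decay rates of the physical ladder levels, including $|a\rangle$ and $|b\rangle$, preserve the triangular form of Eq. (7) and hence Eq. (9). The same holds for a common additional decay rate $\gamma$ on all levels, which multiplies $T_{ba}$ by $e^{-\gamma t}$.

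For example, take the slow and fast linewidths $\gamma$ and $100\gamma$ of Ref. [5], so that $2\kappa=99\gamma$. The six-level scheme then gives $T_{ba}\approx0.963\,e^{-\pi/11}\approx0.72$, compared with $0.17$. For $\kappa/\gamma\to\infty$, choosing $N=\ln(\kappa/\gamma)/\ln(4/3)+O(1)$ in Eq. (23) gives

$$
1-T_{ba}(t_0)=O\!\left(\frac\gamma\kappa\ln^2\frac\kappa\gamma\right). \tag{24}
$$

Small unequal linewidths of the $|c_j\rangle$ can also be compensated exactly. Let $M$ be the block of $H$ on the four core levels, and let $E=\mathrm{diag}(E_+,E_0,E_-)$. The moments $\mu_k=\alpha^\dagger M^k\beta$ are

$$
\begin{aligned}
\mu_0&=\alpha^\dagger\beta,\qquad \mu_1=\alpha^\dagger E\beta,\qquad
\mu_2=\alpha^\dagger E^2\beta+(\alpha^\dagger w)(w^\dagger\beta),\\
\mu_3&=\alpha^\dagger E^3\beta+(\alpha^\dagger Ew)(w^\dagger\beta)+(\alpha^\dagger w)(w^\dagger E\beta)+E_d(\alpha^\dagger w)(w^\dagger\beta).
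\end{aligned} \tag{25}
$$

If these four vanish, all moments vanish by the Cayley–Hamilton theorem. The physical $b$ ladder and the vectors $M^k\beta$ then span an invariant subspace orthogonal to $|a\rangle$, so Eq. (9) holds.

For $E$ near $\mathrm{diag}(g,0,-g)$, keep $\alpha$ and define $\beta$ by

$$
\alpha_j^*\beta_j=-\frac{g^2}{2\prod_{l\ne j}(E_j-E_l)}.
$$

This gives $\mu_0=\mu_1=0$ and $\alpha^\dagger E^2\beta=-g^2/2$. Adding a small multiple of $\alpha$ to $w$ leaves $w^\dagger\beta\neq0$ unchanged and can be used to make $\mu_2=0$. Finally, $\mu_3=0$ fixes $E_d$ near $-i\kappa$. A small retuning of the fields and of the linewidth of $|d\rangle$ thus restores exact isolation.

## IV. Number of levels

We first show that exact nonreciprocal transition is impossible in the model (1) with $N\le5$, for any detunings, decay rates, and fields.

Let $M$ now be the block of $H$ on all levels other than $|a\rangle$ and $|b\rangle$. Let $\alpha_j=\Omega_{ja}$ and $\beta_j=\Omega_{jb}$. Both vectors are supported on odd levels, and we may assume both are nonzero, since otherwise no transition occurs. Block inversion gives

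$$
\langle a|(z-H)^{-1}|b\rangle=\frac{\det(z-M)}{\det(z-H)}\,\alpha^\dagger(z-M)^{-1}\beta. \tag{26}
$$

Hence $T_{ab}\equiv0$ if and only if all $\mu_k=\alpha^\dagger M^k\beta$ vanish. Likewise, $T_{ba}\equiv0$ if and only if all $\beta^\dagger M^k\alpha$ vanish. Suppose that $T_{ab}\equiv0$.

If every auxiliary level is odd, as in Ref. [5], then $M$ is diagonal. Each residue of $\alpha^\dagger(z-M)^{-1}\beta$ is a sum of $\alpha_j^*\beta_j$ over levels with equal $E_j$, and it must vanish. The residues of $\beta^\dagger(z-M)^{-1}\alpha$ are the complex conjugates of these sums, so $T_{ba}\equiv0$.

Otherwise there are at most two odd levels. Since $\mu_0=\alpha^\dagger\beta=0$, there must be exactly two, together with one even auxiliary level. Let $E=\mathrm{diag}(E_1,E_2)$ describe the odd levels and $w$ their couplings to the even one, so that Eq. (25) applies. Then $\mu_1=\alpha_1^*\beta_1(E_1-E_2)=0$, which also gives $\beta^\dagger E\alpha=0$. Thus $E$ is diagonal in the orthogonal basis $\alpha,\beta$, and $\mu_2=0$ reduces to $(\alpha^\dagger w)(w^\dagger\beta)=0$.

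If the first factor vanishes, $\alpha$ is an eigenvector of $M$. If the second vanishes, $\beta$ is an eigenvector of $M^\dagger$. In either case all $\beta^\dagger M^k\alpha$ vanish, and again $T_{ba}\equiv0$. Together with Sec. III, this proves that **six is the minimum number of levels for exact nonreciprocal transition between levels of equal parity**.

We next bound the attainable error. This argument uses only $\|U(t)\|\le1$, so it also covers imperfect isolation, parity-violating couplings, and collective decay. For any $t_0>0$, put

$$
\epsilon=1-T_{ba}(t_0),\qquad \eta=\sup_{t\ge0}T_{ab}(t),\qquad \delta=2\sqrt\epsilon+\sqrt\eta.
$$

With $c=U_{ba}(t_0)$, write $U(t_0)|a\rangle=c|b\rangle+|\xi\rangle$ and $U(t_0)^\dagger|b\rangle=c^*|a\rangle+|\xi'\rangle$. Both remainders have norm at most $\sqrt\epsilon$. For $t\ge0$,

$$
|U_{ba}(2t_0+t)|=\big|c^2U_{ab}(t)+c\langle\xi'|U(t)|b\rangle+\langle b|U(t_0+t)|\xi\rangle\big|\le\delta. \tag{27}
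$$

The forward amplitude must therefore be large at $t_0$ and small at all times after $2t_0$. We limit this contrast by an argument in the style of Turán's power-sum method [18].

Set $k=3N$, $Z=U(t_0/k)$, and $u_j=\langle b|Z^j|a\rangle$. Then $|u_j|\le1$ for all $j$, $|u_k|=\sqrt{1-\epsilon}$, and $|u_j|\le\delta$ for $j\ge2k$. The eigenvalues $z_i$ of $Z$ lie in the closed unit disk. The coefficients of $\chi(\zeta)=\det(1-\zeta Z)=\prod_i(1-\zeta z_i)$ therefore have absolute sum at most $2^N$.

By Cramer's rule for $(1-\zeta Z)^{-1}$, the series

$$
R_0=\chi\sum_{j\ge0}u_j\zeta^j,\qquad R_1=\chi\sum_{j\ge0}u_{2k+j}\zeta^j
$$

are polynomials of degree at most $N-1$. Their coefficients are bounded by $2^N$ and $2^N\delta$, respectively. Subtracting gives a polynomial identity, valid for every $\zeta$:

$$
\chi(\zeta)\sum_{j=0}^{2k-1}u_j\zeta^j=R_0(\zeta)-\zeta^{2k}R_1(\zeta). \tag{28}
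$$

On a circle $|\zeta|=\rho$ with $4\le\rho\le8$, we have

$$
|R_0|\le\frac{(2\rho)^N}{3},\qquad |R_1|\le\frac{(2\rho)^N\delta}{3},\qquad
|\chi|\ge\rho^N\prod_{i=1}^N\big|\rho^{-1}-|z_i|\big|.
$$

By Chebyshev's theorem, a monic polynomial of degree $N$ reaches modulus at least $2(\ell/4)^N$ on any interval of length $\ell$. Applying this on $[1/8,1/4]$, we can choose $\rho$ so that $|\chi|\ge2(\rho/32)^N$ on the whole circle. Cauchy's estimate for the coefficient $u_k$ of the sum in Eq. (28) now yields

$$
\sqrt{1-\epsilon}\le\frac{64^N}{6}\big(4^{-k}+8^k\delta\big)=\frac{1+2^{15N}\delta}{6}. \tag{29}
$$

If both $\epsilon$ and $\eta$ were below $2^{-30N}$, the right side would be below $2/3$. This would force $\epsilon>5/9$, a contradiction. Every constant passive $N$-level Hamiltonian therefore satisfies

$$
\max\Big\{1-T_{ba}(t_0),\ \sup_{t\ge0}T_{ab}(t)\Big\}\ge2^{-30N}. \tag{30}
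$$

Let $N_{\min}(\epsilon)$ be the least number of levels for which both quantities in Eq. (30) can be at most a prescribed $\epsilon$. Equations (9), (23), and (30) give

$$
\frac1{30}\log_2\frac1\epsilon\ \le\ N_{\min}(\epsilon)\ \le\ 2.41\log_2\frac1\epsilon+O(1). \tag{31}
$$

The number of levels in our scheme is thus optimal up to a constant factor. The constants in Eq. (31) are far apart, and we have not determined the sharp one.

## V. Spontaneous emission spectrum

Reference [5] proposed the loss of an emission line as the signature of nonreciprocal transition. Because the lower levels are distinct, the spectrum is a sum of separate contributions. For initial level $j$, the contribution of level $l=a,b$ is [5]

$$
S_{l|j}(\omega)=\frac{\gamma_l}{2\pi}\left|\overline U_{lj}[i(\omega_{lg}-\omega)]\right|^2, \tag{32}
$$

where $\omega_{lg}$ is the frequency of its decay transition. Include the common decay rate $\gamma$ of Sec. III. Equations (9) and (10) then give

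$$
S_{a|b}(\omega)=0,\qquad
S_{b|a}(\omega)=\frac{\gamma K^2}{2\pi\,\big|q[\gamma/2+i(\omega_{bg}-\omega)]\big|^4}. \tag{33}
$$

An atom prepared in $|b\rangle$ emits no photon from $|a\rangle$ at any frequency. Reversing the fluxes removes the other line instead.

In the four-level scheme, Eq. (26) shows that $\overline U_{ab}$ has a numerator of degree at most one. By Sec. IV, this numerator is not identically zero whenever the forward transition occurs. The suppressed line can then vanish at no more than one frequency. Removing its whole profile while keeping the other line requires at least six levels.

## VI. Conclusions

The smallest implementation needs three levels of each parity and nine phase-locked fields. Five levels should be long lived, and the sixth should decay rapidly out of the driven set. This is more demanding than the scheme of Ref. [5], whose odd levels are both short lived. Microwave-driven Rydberg levels are a natural candidate, since both parities are long lived and loops with controlled flux have been demonstrated [19]. Optical quenching could provide the tunable decay of $|d\rangle$.

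We have not worked out a specific level assignment. Off-resonant driving and decay between upper levels lie outside Eq. (1) and would limit the isolation in practice. The bounds of Sec. IV likewise do not apply to pulsed control or to optical pumping, where decay repopulates the driven levels.

We have shown that constant dipole-allowed fields can block a transition exactly in one direction while making it almost certain in the other. Six levels are necessary and sufficient for exact blocking, and they already give a forward probability above 0.96. Additional levels reduce the error exponentially, and no constant passive scheme can reduce it faster than exponentially.
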